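\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}

\title{Simple Quotients of Groups with Few Relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finite simple quotients of a finitely presented group $\Gamma$.
Everitt (2000), confirming a conjecture of Higman, showed that a
non-elementary Fuchsian group maps onto $A_n$ for all large $n$. We prove that
a count of generators and relators is enough: if some subgroup of finite index
in $\Gamma$ has deficiency at least two, then $\Gamma$ maps onto every
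alternating or classical simple group $G$ of large rank, with at least $|G|^c$
different kernels. This covers all one-relator groups on three or more
generators and all generalized triangle groups of hyperbolic type. The same
holds for finitely presented residually finite groups with positive first
$L^2$-Betti number. The argument passes through wreath products over a
crystallographic group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely presented group and let $G$ be an alternating group
or a finite simple classical group. By the \emph{rank} of $G$ we mean its
degree in the first case and its Lie rank in the second. We are interested in
the number
\[
  \nu_\Gamma(G):=\#\{M\lhd\Gamma:~\Gamma/M\cong G\}
\]
when $\Gamma$ is fixed and the rank of $G$ is large.

G.~Higman conjectured in the 1960s that every finitely generated
non-elementary Fuchsian group $\Gamma$ satisfies
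\[
  \nu_\Gamma(A_n)>0\qquad\text{for all large }n.
\]
For the $(2,3,7)$ triangle group, M.~Conder \cite{Co} showed that $n\geq168$
suffices. The conjecture was proved by B.~Everitt \cite{Ev} using coset
diagrams, and again by M.~W.~Liebeck and A.~Shalev \cite{LS04} using
characters. Turning to classical groups, A.~Lucchini, M.~C.~Tamburini and
J.~S.~Wilson \cite{LTW} showed that the $(2,3,7)$ triangle group maps onto
$\mathrm{SL}_n(q)$ whenever $n\geq287$. Liebeck and Shalev \cite{LS05} proved
that a random homomorphism from an oriented Fuchsian group of genus at least
two to a large finite simple group is almost surely onto. They conjectured the
same for all Fuchsian groups when the target is classical of large rank (see
also \cite{Bu}).

These proofs depend on the particular form of a Fuchsian presentation. One may
ask whether the phenomenon needs anything more than a shortage of relators.
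Recall that a group has \emph{deficiency at least two} if it has a finite
presentation with at least two more generators than relators. Each of the
Fuchsian groups above has a subgroup of finite index with this property.
B.~Baumslag and S.~J.~Pride \cite{BP} proved that a group of deficiency at
least two is \emph{large}, that is, some subgroup of finite index maps onto a
non-abelian free group. Largeness was later established for generalized
triangle groups of hyperbolic type by G.~Baumslag, J.~W.~Morgan and
P.~B.~Shalen \cite{BMS}, for finite presentations of $p$-deficiency greater
than one by J.~O.~Button and A.~Thillaisundaram \cite{BT}, and for finitely
presented residually finite groups with positive first $L^2$-Betti number by
M.~Lackenby \cite{La}. But largeness provides no simple quotients of $\Gamma$
itself: the large group $F_2\wr C_2$ has no non-abelian simple quotient at all.

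We show that all the groups in these four theorems behave as Higman predicted
for Fuchsian groups, and in a strong form. Say that $\Gamma$ \emph{satisfies
\eqref{H}} if there are constants $c>0$ and $r_0$ such that
\begin{equation}\label{H}
  \nu_\Gamma(G)\geq|G|^c\qquad\text{for every $G$ of rank at least }r_0.\tag{H}
\end{equation}
The constants may depend on $\Gamma$, but not on the field over which $G$ is
defined.

\begin{thm}\label{thm-def}
If $\Gamma$ has a subgroup of finite index of deficiency at least two, then
$\Gamma$ satisfies \eqref{H}.
\end{thm}

\begin{thm}\label{thm-betti}
Let $\Gamma$ be finitely presented and residually finite, with
$b_1^{(2)}(\Gamma)>0$. Then $\Gamma$ satisfies \eqref{H}. Suppose also that
$\Gamma$ has no non-trivial finite normal subgroup, and let
$\cF\subset\Gamma\setminus\{1\}$ be finite. Then for every $G$ of sufficiently
large rank there is an epimorphism $\Gamma\to G$ whose kernel avoids $\cF$.
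\end{thm}

A group with $e$ generators has $\nu_\Gamma(G)\leq|G|^{e-1}$, so the bound
\eqref{H} is of the right shape. It implies that $\Gamma$ has at least
$(n!/2)^c$ maximal subgroups of index $n$ for \emph{every} large $n$. To our
knowledge even the inequality $\nu_\Gamma(A_n)>0$ is new for general
one-relator groups on three generators. For Fuchsian groups,
Theorem~\ref{thm-def} recovers Everitt's theorem and shows that the
epimorphisms predicted by Liebeck and Shalev exist; we do not prove that they
are typical. The last assertion of Theorem~\ref{thm-betti} is of a kind
previously studied for free groups \cite{DPSS} and for free products
\cite{TW,LS03}.

Both theorems come from a single criterion. For a finitely generated group $N$
let $A(N)\cong\Z^{b_1(N)}$ be its abelianization modulo torsion. We say that
\emph{the Alexander polynomial of $N$ vanishes} if $b_1(N)>0$ and
\[
  H^1(N,\chi)\neq0\qquad\text{for all }\chi\in\Hom(A(N),\C^\times).
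\]

\begin{thm}\label{thm-main}
Let $\Gamma$ be finitely presented, and let $N$ be a normal subgroup of finite
index whose Alexander polynomial vanishes. Then $\Gamma$ satisfies \eqref{H}.
Moreover, if $\cF$ is a finite set of elements of $\Gamma$, each acting
non-trivially on $H^1(N,\C)$, then for every $G$ of sufficiently large rank
there is an epimorphism $\Gamma\to G$ whose kernel avoids $\cF$.
\end{thm}

The criterion also applies when the relators are many but are proper powers.

\begin{cor}\label{cor}
Let $\Gamma=\langle x_1,\dots,x_e\mid w_1^{m_1},\dots,w_t^{m_t}\rangle$, where
$m_i\geq1$ and $e-\sum_i1/m_i>1$. Then $\Gamma$ satisfies \eqref{H} in each of
the following cases:
\begin{enumerate}
\item[(a)] in some finite quotient of $\Gamma$, every $w_i$ has order exactly
$m_i$;
\item[(b)] the $m_i$ are all powers of the same prime.
\end{enumerate}
\end{cor}

Case (a) includes the generalized triangle groups
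\[
  \langle x,y\mid x^k,\,y^l,\,w^m\rangle,\qquad \frac1k+\frac1l+\frac1m<1,
\]
where $w$ is cyclically reduced of length at least two in $C_k*C_l$. Indeed,
by \cite{BMS} the three orders are realized in $\mathrm{PSL}_2(\C)$, and
finitely generated linear groups are residually finite. Case (b) includes every
presentation with one more generator than relators in which some relator is a
proper power.

The proof of Theorem~\ref{thm-main} has three steps. First we find an infinite
crystallographic quotient $\Lambda$ of $\Gamma$ and a homomorphism
$\Gamma\to C_2\wr\Lambda$ which does not factor through $\Lambda$. Next we
superimpose widely spaced copies of this homomorphism, and so map $\Gamma$
\emph{onto} $P\wr\Lambda$ for any perfect group $P$ generated by finitely many
involutions. Because $\Gamma$ is finitely presented, only finitely many of the
relations $[P,\lambda P\lambda^{-1}]=1$ are needed for this. In the last step
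we satisfy these finitely many relations inside $G$, letting $\Lambda$ permute
coordinates and $P$ act on a sparse set of them.

Several ingredients are borrowed. The passage from a wreath product to a
truncated presentation is G.~Baumslag's route to largeness
\cite[Chapter~IV]{Ba}, and J.~Howie \cite{Ho} used the Alexander module for the
same purpose. Alternating groups which locally resemble a wreath product go
back to the groups of B.~H.~Neumann \cite{Ne} and their variants \cite{BS}.
Classical groups were generated by slightly altered permutation matrices in
\cite{LTW}. The new points are the surjectivity in the second step and the use
of a crystallographic group, which lets us work with $\Gamma$ itself instead of
a subgroup and still reach every large rank.

Lastly, two of the hypotheses deserve a comment. Finite generation is not
enough in Theorem~\ref{thm-main}, since the Alexander polynomial of the free
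metabelian group of rank two vanishes. Nor can we include all finite simple
groups of large order: the $(2,3,7)$ triangle group maps onto no Suzuki group,
as these have order prime to $3$.

\section{Some cohomology}

Here we deduce the other results from Theorem~\ref{thm-main} and carry out the
first step of its proof. For Shapiro's lemma and the transfer we refer to
\cite[Chapter~III]{Br}.

Let $N$ have a finite presentation with $e$ generators and $t$ relators, and
let $V$ be an $N$-module. A cocycle $N\to V$ is determined by its values on the
generators, and each relator imposes one linear condition on these. Thus
$Z^1(N,V)$ is the kernel of a map $V^e\to V^t$ given by a matrix over $\Z N$,
the \emph{Fox matrix}. The coboundaries are the image of a map $V\to V^e$ of
the same kind.

\begin{lem}\label{lem-open}
Let $\rho$ be a finite-dimensional complex representation of $N$. The set of
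$\chi\in\Hom(A(N),\C^\times)$ with $H^1(N,\chi\otimes\rho)=0$ is Zariski open.
\end{lem}

\begin{proof}
For $V=\chi\otimes\rho$, the dimension of $H^1(N,V)$ is $e\dim\rho$ minus the
ranks of the two maps above. Their entries are Laurent polynomials in $\chi$,
and rank is lower semicontinuous.
\end{proof}

Write $N_m$ for the kernel of $N\to A(N)/mA(N)$. It is characteristic in $N$.

\begin{lem}\label{lem-growth}
Let $d=b_1(N)>0$ and $\epsilon>0$. If $b_1(N_m)\geq\epsilon m^d$ for infinitely
many $m$, then the Alexander polynomial of $N$ vanishes.
\end{lem}

\begin{proof}
Shapiro's lemma gives
\[
  b_1(N_m)=\sum_{\chi}\dim H^1(N,\chi),
\]
summed over the $m^d$ characters of $A(N)$ with $\chi^m=1$. Each term is at
most $e$. Suppose $H^1(N,\chi)=0$ for some character $\chi$ of $A(N)$. By
Lemma~\ref{lem-open}, all non-zero terms then come from zeros of a fixed
non-zero Laurent polynomial. There are only $O(m^{d-1})$ such terms, a
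contradiction.
\end{proof}

For $N\lhd\Gamma$ of finite index let $C(N)$ be the kernel of the action of
$\Gamma$ on $H^1(N,\C)$. It is a normal subgroup containing $N$. By the
transfer, restriction is an isomorphism
\begin{equation}\label{eq-transfer}
  H^1(C(N),\C)\cong H^1(N,\C)^{C(N)}=H^1(N,\C).
\end{equation}
Restriction to a subgroup of finite index is injective, so $N'\leq N$ implies
$C(N')\leq C(N)$.

\begin{proof}[Proof of Theorem~\ref{thm-def}]
By the Reidemeister--Schreier theorem, deficiency at least two passes to
subgroups of finite index. So $\Gamma$ has a normal subgroup $N$ of finite
index with $e-t\geq2$. For every $\chi$ we have $\dim Z^1(N,\chi)\geq2$, while
the coboundaries have dimension at most $1$. Hence Theorem~\ref{thm-main}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-betti}]
L\"uck's theorem \cite{Lu} states that $b_1(N)/|\Gamma:N|$ tends to
$b_1^{(2)}(\Gamma)$ along any descending chain of normal subgroups of finite
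index with trivial intersection. Put $\epsilon=b_1^{(2)}(\Gamma)/2$. Then there
is a subgroup $\Gamma_0$ of finite index such that
\[
  b_1(N)\geq\epsilon|\Gamma:N|
\]
for all $N\lhd\Gamma$ of finite index contained in $\Gamma_0$; otherwise we
could build such a chain from counterexamples. Applying this to the subgroups
$N_m$, we see from Lemma~\ref{lem-growth} that the Alexander polynomial of
every such $N$ vanishes. This gives \eqref{H}.

Let $\Gamma$ have $e$ generators. For $N$ as above, \eqref{eq-transfer} yields
\[
  \epsilon|\Gamma:N|\leq b_1(N)=b_1(C(N))\leq e|\Gamma:C(N)|,
\]
so $|C(N):N|\leq e/\epsilon$. Since $\Gamma$ is residually finite, the normal
subgroup $\bigcap_NC(N)$ is therefore finite. Under the additional hypothesis
it is trivial. We can then choose $N$ with $C(N)\cap\cF=\emptyset$ and use the
second part of Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
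Put $\epsilon=e-1-\sum_i1/m_i>0$. Suppose that $N\lhd\Gamma$ has index $l$ and
that each $w_i$ has order $m_i$ modulo $N$. The Reidemeister--Schreier process
presents $N$ with $1+(e-1)l$ generators and, after conjugate relators are
discarded, $\sum_il/m_i$ relators. The difference is the integer
$1+\epsilon l\geq2$. This proves (a), and also shows that $b_1(N)>\epsilon l$.

In case (b), let $p$ be the prime. Write the pro-$p$ completion of $\Gamma$ as
$F/R$, with $F$ the free pro-$p$ group on $x_1,\dots,x_e$. If $w_i$ has order
less than $m_i$ in $F/R$, then $w_i^{m_i}$ is the $p$th power of an element of
$R$ and lies in the Frattini subgroup of $R$. Deleting all such relators
therefore does not change the pro-$p$ completion, which determines $b_1(N)$ for
each normal subgroup $N$ of $p$-power index. By the previous paragraph,
$b_1(N)>\epsilon|\Gamma:N|$ for all such $N$ contained in a fixed one. Now
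apply Lemma~\ref{lem-growth} with $m$ running over the powers of $p$, and then
Theorem~\ref{thm-main}.
\end{proof}

From now on $\Gamma$ and $N$ are as in Theorem~\ref{thm-main}. We set
\[
  C=C(N),\qquad A=A(C),\qquad K=\ker(C\to A),\qquad\Lambda=\Gamma/K,
\]
and write $\bar\gamma$ for the image of $\gamma\in\Gamma$ in $\Lambda$. By
\eqref{eq-transfer} we have $A\cong\Z^d$ with $d=b_1(N)\geq1$, and the finite
group $\Lambda/A=\Gamma/C$ acts faithfully on $A$. We regard $\F_2\Lambda$ as
the module of finitely supported functions $\Lambda\to\F_2$.

\begin{lem}\label{lem-cocycle}
There is a cocycle $\delta\colon\Gamma\to\F_2\Lambda$ which is not identically
zero on $K$.
\end{lem}

\begin{proof}
Write the regular representation of $C/N$ as $1\oplus\rho$. For every character
$\chi$ of $A$, Shapiro's lemma gives
\[
  H^1(N,\chi|_N)\cong H^1(C,\chi)\oplus H^1(C,\chi\otimes\rho).
\]
The left side is never zero, because $\chi|_N$ factors through $A(N)$. By
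\eqref{eq-transfer} the last summand is zero for $\chi=1$, so by
Lemma~\ref{lem-open} it is zero on a dense open set of $\chi$. For $\chi\neq1$
in this set we obtain $\dim Z^1(C,\chi)\geq2$.

Take a finite presentation of $C$ with $e$ generators, and consider its Fox
matrix over $\Z A$. Its minors of size $e-1$ vanish at a dense set of
characters, so they are zero. They remain zero modulo $2$. Hence
$Z^1(C,\F_2A)$ has rank at least $2$ over the domain $\F_2A$.

A cocycle $\delta'$ which vanishes on $K$ factors through $A$. It then
satisfies $(a-1)\delta'(b)=(b-1)\delta'(a)$ for all $a,b\in A$, so it is
determined by its value at one element $a\neq1$. Such cocycles form a module of
rank at most $1$. Consequently some $\delta^0\in Z^1(C,\F_2A)$ is non-zero on
$K$.

The module $\F_2\Lambda$ is coinduced from the $C$-module $\F_2A$. By Shapiro's
lemma, restricting cocycles to $C$ and functions to $A$ gives an isomorphism
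$H^1(\Gamma,\F_2\Lambda)\cong H^1(C,\F_2A)$. Let $\delta$ represent the class
corresponding to $\delta^0$. Coboundaries vanish on $K$, so $\delta$ does not.
\end{proof}

\section{Wreath products}

The restricted wreath product $P\wr\Lambda$ consists of the products
$f\lambda$, where $\lambda\in\Lambda$ and $f\colon\Lambda\to P$ is finitely
supported. Here $(\lambda f\lambda^{-1})(x)=f(\lambda^{-1}x)$.

\begin{lem}\label{lem-wreath}
Let $P$ be a perfect group generated by finitely many involutions. Then the map
$\Gamma\to\Lambda$ lifts to an epimorphism $\theta\colon\Gamma\to P\wr\Lambda$.
\end{lem}

\begin{proof}
First we construct $\theta$. Let $\delta$ be as in Lemma~\ref{lem-cocycle}, so
that
\[
  \delta_{\gamma\gamma'}(x)=\delta_\gamma(x)+\delta_{\gamma'}(\bar\gamma^{-1}x).
\]
Choose $k\in K$ such that $T=\supp\delta_k$ is non-empty. Fix a finite
symmetric generating set $\Sigma$ of $\Gamma$, a word in $\Sigma$ representing
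$k$, and finitely many defining relators, written as positive words in $\Sigma$
and including the words $ss^{-1}$. Consider the Cayley graph on $\Lambda$ with
edges $\{x,\bar sx\}$. Let $U$ be a ball about $1$ in this graph which contains
$\bar v\supp\delta_s$ for all $s\in\Sigma$ and all prefixes $v$, including the
empty one, of the words just fixed. Then $T\subset U$, and every right
translate of $U$ is connected.

We write $A$ multiplicatively. Choose $m$ so that the subgroup $A^m$ of $m$th
powers satisfies
\begin{equation}\label{eq-sparse}
  A^m\cap U^{-1}UU^{-1}U=\{1\}.
\end{equation}
As $\Lambda/A$ is finite and acts faithfully on $A$, there is an element
$b\neq1$ of $A^m$ whose centralizer in $\Lambda$ is $A$. Let $u_1,\dots,u_t$ be
a list of involutions generating $P$ in which each entry is repeated three
times, and put
\[
  a_j=b^{3^j}\qquad(1\leq j\leq t).
\]
By \eqref{eq-sparse} the sets $Ua_j$ are pairwise disjoint. For $s\in\Sigma$
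define
\[
  \theta(s)=f_s\bar s,\qquad f_s(x)=\prod_{j=1}^tu_j^{\delta_s(xa_j^{-1})}.
\]
Extend $\theta$ to words multiplicatively, and write $\theta(w)=f_w\bar w$. Let
$w=s_1\cdots s_l$ be a relator or the word for $k$. In the product
\[
  f_w(x)=f_{s_1}(x)\,f_{s_2}(\bar s_1^{-1}x)\cdots
  f_{s_l}(\bar s_{l-1}^{-1}\cdots\bar s_1^{-1}x)
\]
a factor $u_j$ can occur only if $x\in Ua_j$. So at most one index $j$
contributes, and
\[
  f_w(x)=\prod_{j=1}^tu_j^{\delta_w(xa_j^{-1})}.
\]
Thus $\theta$ kills the relators and defines a homomorphism on $\Gamma$.
Furthermore,
\begin{equation}\label{eq-fk}
  f_k=u_j\ \text{ on }Ta_j,\qquad f_k=1\ \text{ outside }\textstyle\bigcup_jTa_j.
\end{equation}
The group $J=\theta(K)$ consists of functions $\Lambda\to P$. We must show that
it contains all finitely supported ones.

Second, we claim that $J(x)=\{f(x):f\in J\}$ equals $P$ for every $x$. Since
$\theta(s)$ normalizes $J$, we have
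\[
  J(x)=f_s(x)\,J(\bar s^{-1}x)\,f_s(x)^{-1}.
\]
If $x$ lies in none of the sets $Ua_j$, then $f_s(x)=1$ and
$J(\bar s^{-1}x)=J(x)$. If $x\in Ua_j$, then $f_s(x)\in\langle u_j\rangle$, and
the same equality holds provided that $u_j\in J(x)$. By \eqref{eq-fk} this
condition holds on $Ta_j$, so it spreads along edges to the whole connected set
$Ua_j$. Hence $J(x)$ does not depend on $x$. It contains every $u_j$, which
proves the claim.

Third, we compare two coordinates. For $\mu\in\Lambda\setminus\{1\}$ and
$x\in\Lambda$ put
\[
  P_\mu=\{f(x):~f\in J,~f(x\mu)=1\}.
\]
This subgroup is normal in $J(x)=P$. Conjugation by $\theta(\Gamma)$ shows that
different choices of $x$ give conjugate subgroups, so $P_\mu$ is independent of
$x$. We claim that $P_\mu=P$.

If not, there are three indices $j$ with $u_j\notin P_\mu$. For such an index
$j$ and any $\tau\in T$, we have $f_k(\tau a_j)=u_j$ and hence
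$f_k(\tau a_j\mu)\neq1$. So
\begin{equation}\label{eq-shift}
  \tau a_j\mu\in Ta_i\quad\text{for some }i,
\end{equation}
and in particular $a_j\mu a_i^{-1}\in T^{-1}T$. Let $j'$ be another of the
three indices, and obtain $i'$ from it in the same way. The element
\[
  (a_j\mu a_i^{-1})(a_{j'}\mu a_{i'}^{-1})^{-1}
  =a_j\cdot\mu a_i^{-1}a_{i'}\mu^{-1}\cdot a_{j'}^{-1}
\]
lies in $A^m$, so it is trivial by \eqref{eq-sparse}. That is,
\begin{equation}\label{eq-conj}
  b^{3^j-3^{j'}}=\mu\,b^{3^i-3^{i'}}\mu^{-1}.
\end{equation}
Conjugation by $\mu$ is an automorphism of $A\cong\Z^d$ of finite order.
Therefore $3^j-3^{j'}=\pm(3^i-3^{i'})$, which forces $\{i,i'\}=\{j,j'\}$.
Repeating the argument with the third index, we conclude that $i=j$ and
$i'=j'$. Now \eqref{eq-conj} says that $\mu$ centralizes $b$, so $\mu\in A$.
Since $\tau$ was arbitrary, \eqref{eq-shift} gives $Ta_j\mu\subset Ta_j$. As
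$T$ is finite and non-empty, $\mu$ has finite order. Thus $\mu=1$, a
contradiction.

Finally we use a commutator argument of Ribet \cite{Ri}. For a finite set
$Y\subset\Lambda\setminus\{1\}$ let $J_Y$ consist of those $f\in J$ which are
trivial on $Y$. We have shown that $J_Y(1)=P$ when $|Y|\leq1$. Since $P$ is
perfect and $[J_Y,J_{Y'}]\leq J_{Y\cup Y'}$, the same holds for all $Y$. Choose
a finitely generated subgroup $J_0\leq J$ with $J_0(1)=P$. Its elements are
supported in $Y\cup\{1\}$ for some finite $Y$. Then $[J_0,J_Y]$ is the full
copy of $P$ at the coordinate $1$. Its conjugates under $\theta(\Gamma)$ are
the copies at all the other coordinates, so $\theta$ is onto.
\end{proof}

For a finite set $B\subset\Lambda\setminus\{1\}$, let $W_B$ be the quotient of
the free product $P*\Lambda$ by the relations
\[
  [P,\lambda P\lambda^{-1}]=1\qquad(\lambda\in B).
\]

\begin{lem}\label{lem-truncate}
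Let $P$ be as in Lemma~\ref{lem-wreath}. For some non-empty finite symmetric
set $B$, the map $\Gamma\to\Lambda$ lifts to an epimorphism $\Gamma\to W_B$.
\end{lem}

\begin{proof}
The group $P\wr\Lambda$ is the direct limit of the groups $W_B$. Since $\Gamma$
is finitely presented, $\theta$ lifts to some $W_B$. Each of the finitely many
generators of $W_B$ becomes equal, in the limit, to an element of the image of
$\Gamma$. After enlarging $B$, these finitely many equalities hold in $W_B$.
\end{proof}

\section{Alternating and classical groups}

It remains to map $W_B$ onto $G$. We treat all types of $G$ together by means
of a set $X$ of coordinates and a subgroup $G(S)$ for each $S\subset X$.

If $G=A_n$, let $|X|=n$ and $G(S)=\Alt(S)$. Otherwise $G$ is the central
quotient of one of $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$,
$\Omega(V)$, where in the last case $\dim V$ is even if the characteristic is
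$2$. We decompose
\[
  V=\bigoplus_{x\in X}V_x,
\]
and put $n=|X|$. When there is a form, the summands are non-degenerate and
mutually orthogonal. They are planes for $\mathrm{Sp}$, and for $\Omega$ in
characteristic $2$; in all other cases they are lines.

The summands are all isometric except in the orthogonal case. There they come
in two types: square or non-square discriminant in odd characteristic, and plus
or minus type in characteristic $2$. The isometry class of $V$ is determined by
$n$ and the parity of the number of summands of the second type (see
\cite[Chapter~2]{KL}). We may thus choose the set $X''$ of summands of the
second type freely, subject only to the parity of $|X''|$. In the other cases
let $X''=\emptyset$. Put $X'=X\setminus X''$.

Let $G(S)$ be the group of the same kind on $V_S=\bigoplus_{x\in S}V_x$, acting
trivially on the remaining summands. It is quasisimple when $|S|\geq10$, and
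$G$ is the central quotient of $G(X)$. If $S$ and $S'$ are disjoint, then
$G(S)$ and $G(S')$ commute.

We identify all summands of a given type with one model space. A permutation
$\pi$ of $X$ which preserves $X''$ then acts on $V$, preserving the form, and
$\pi G(S)\pi^{-1}=G(\pi S)$. A perfect group of such permutations supported in
$S$ lies in $G(S)$, because the full linear or isometry group of $V_S$ is
abelian modulo $G(S)$.

\begin{lem}\label{lem-overlap}
If $|S\cap S'|\geq10$, then $\langle G(S),G(S')\rangle=G(S\cup S')$.
\end{lem}

\begin{proof}
For alternating groups, use generation by the $3$-cycles through two given
points of $S\cap S'$. For $\mathrm{SL}$, use generation by the elementary
matrices in one row and one column, both indexed by a given point of
$S\cap S'$.

In the other cases choose a hyperbolic pair $v,v'\in V_{S\cap S'}$. For
$Y\supset S\cap S'$ let $R_v(Y)$ be the unipotent radical of the stabilizer of
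$\langle v\rangle$ in $G(Y)$. The groups $R_v(Y)$ and $R_{v'}(Y)$ are the
radicals of two opposite parabolic subgroups, so they generate $G(Y)$.

Let $E_Y=V_Y\cap\langle v,v'\rangle^\perp$. Sending $u$ to the $E_Y$-component
of $uv'$ defines an epimorphism from $R_v(Y)$ to the additive group $E_Y$. Its
kernel acts trivially on $E_Y$, so is contained in $R_v(S\cap S')$. Since
$E_{S\cup S'}=E_S+E_{S'}$, the group $R_v(S\cup S')$ is generated by $R_v(S)$
and $R_v(S')$. The same holds with $v'$ in place of $v$.
\end{proof}

\begin{lem}\label{lem-universal}
There are an absolute constant $n_0\geq10$ and a free product $P_0$ of finitely
many copies of $A_5$ such that $P_0$ maps onto every group $G(S)$ with
$|S|\geq n_0$.
\end{lem}

\begin{proof}
We use the following theorem of Liebeck and Shalev \cite[Theorem~1.1]{LS01}.
There is an absolute constant $c_1$ such that, if $L$ is a finite non-abelian
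simple group and $1\neq y\in L$, then $(y^L)^m=L$ for all
$m\geq c_1\log|L|/\log|y^L|$.

At least half of the coordinates in $S$ have the same type. Let $A_5$ act
diagonally on $\lfloor|S|/10\rfloor$ disjoint $5$-sets of these. This embeds
$A_5$ in $G(S)$. Let $y\in A_5$ have order $5$, or order $3$ if the
characteristic is $5$, and let $L$ be the simple quotient of $G(S)$. In the
alternating case, $y$ has $\lfloor|S|/10\rfloor$ non-trivial cycles. In the
classical case, $y$ is semisimple and each of its eigenspaces has codimension
at least $2\lfloor|S|/10\rfloor$ in $V_S$, while $\dim V_S\leq2|S|$. In both
cases the order of the centralizer shows that $|y^L|\geq|L|^{c_2}$ for an
absolute constant $c_2>0$, once $|S|$ is large (for classical groups see
\cite[Lemma~3.4]{LS99}).

The group $L$ is generated by two elements, and each is a product of boundedly
many conjugates of $y$. Hence boundedly many conjugates of $A_5$ generate
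$G(S)$ modulo its centre. As $G(S)$ is perfect, they generate $G(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The group $P=P_0*P_0$ is perfect and is generated by finitely many involutions.
Fix an epimorphism $\Gamma\to W_B$ as in Lemma~\ref{lem-truncate}. The image of
each $\gamma\in\cF$ has the form $f\bar\gamma$, where $f$ lies in the group
generated by the subgroups $\lambda P\lambda^{-1}$ for $\lambda$ in some finite
set $B'\subset\Lambda$. We have $\bar\gamma\neq1$, since $\gamma\notin C$. (For
the proof of \eqref{H} one may take $\cF=\emptyset$.)

We begin with some choices which do not depend on $G$. An infinite group is
generated by the complement of any finite subset, so $\Lambda$ has generators
$g_1,\dots,g_t$ outside $B\cup\{1\}$. Choosing $h_1,\dots,h_t\in\Lambda$ one
after another, each outside a suitable finite set, we can arrange that
\[
  D=\bigcup_{j=1}^t\{h_j,\,g_jh_j\}
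\]
satisfies $DD^{-1}\cap B=\emptyset$. Equivalently, $1\notin D^{-1}BD$.

Let $Q=\Lambda/A$. The group $H^2(Q,A)$ is killed by $|Q|$, so $\Lambda$ embeds
in $\frac1{|Q|}A\rtimes Q$. As $Q$ acts faithfully on $A$, we may regard
$\Lambda$ as a group of affine transformations of $\Z^d$ in which $A$ is a
finite-index group of translations. Let $p$ be a large prime. Then $\Lambda$
acts transitively on $\F_p^d$. Each element of $D^{-1}BD$, and each
$\bar\gamma$ with $\gamma\in\cF$, acts as a non-trivial affine map and so fixes
at most $p^{d-1}$ points. Hence for large $p$:
\begin{enumerate}
\item[(i)] some $y_p\in\F_p^d$ is fixed by no element of $D^{-1}BD$;
\item[(ii)] for each $\gamma\in\cF$, the element $\bar\gamma$ moves a point of
$\F_p^d$ outside $B'Dy_p$.
\end{enumerate}
Let $\Lambda$ act diagonally on $Y_p=\F_p^d\times\F_p^d$. This action is by
even permutations, since $(\pi,\pi)$ is the product of the conjugate
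permutations $(\pi,1)$ and $(1,\pi)$. Every orbit contains a point with first
coordinate $y_p$. Fix two odd primes $p<p'$ as above.

Now let $G$ have large rank, and let $n$ be its number of coordinates. The
integers $|Y_p|=p^{2d}$ and $|Y_{p'}|=(p')^{2d}$ are coprime. So we can
identify $X$ with a disjoint union of copies of $Y_p$ and $Y_{p'}$, with at
least one copy of each. Since $|Y_p|$ is odd, we can take $X''$ to be either
empty or a single copy of $Y_p$, according to the parity required. Then
$\Lambda$ acts through the perfect group $\Alt(X')\times\Alt(X'')$, and we
obtain a homomorphism
\[
  \Lambda\to G(X).
\]

Let $X_0$ contain one point from each $\Lambda$-orbit, with first coordinate
$y_p$ or $y_{p'}$ as appropriate, and put $S=DX_0$. Then
\begin{equation}\label{eq-size}
  |S|\geq|X_0|\geq n/(p')^{2d}\geq n_0.
\end{equation}
By (i) we have $S\cap\lambda S=\emptyset$ for $\lambda\in B$. Thus $G(S)$
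commutes with $\lambda G(S)\lambda^{-1}$ for these $\lambda$. It follows that
\emph{every} homomorphism $P\to G(S)$, together with the action of $\Lambda$,
defines a homomorphism $W_B\to G(X)$.

On the other hand, for all $\lambda\in\Lambda$ and all $j$ we have
\[
  \lambda S\cap\lambda g_jS\supset\lambda g_jh_jX_0,
\]
and this set has at least $10$ points. The $g_j$ generate $\Lambda$, and the
translates of $S$ cover $X$. Repeated use of Lemma~\ref{lem-overlap} shows that
the groups $G(\lambda S)$ generate $G(X)$. So $G(X)$ is generated by $G(S)$ and
the image of $\Lambda$.

By Lemma~\ref{lem-universal} there is an epimorphism $\psi\colon P_0\to G(S)$.
For $h\in G(S)$, map the first free factor of $P$ by $\psi$ and the second by
$h\psi h^{-1}$. This gives an epimorphism
\[
  \varphi_h\colon\Gamma\to W_B\to G(X)\to G.
\]
Suppose that $\varphi_h$ and $\varphi_{h'}$ have the same kernel. Then the two
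maps $W_B\to G$ differ by an automorphism of $G$. This automorphism fixes the
images of $\Lambda$ and of the first factor $P_0$ pointwise, and these images
generate $G$. Hence the two maps coincide. Since $S\neq X$, the group $G(S)$
embeds in $G$, and so $h^{-1}h'$ is central in $G(S)$. By \eqref{eq-size} and
the order formulas we conclude that
\[
  \nu_\Gamma(G)\geq|G(S):Z(G(S))|\geq|G|^c,
\]
where $c>0$ depends only on $p'$ and $d$. This is \eqref{H}.

Finally let $\gamma\in\cF$, with image $f\bar\gamma$ in $W_B$. In a copy of
$Y_p$, all points of $B'S$ have first coordinate in $B'Dy_p$. By (ii) there is
therefore a point $x\in X\setminus B'S$ which is moved by $\bar\gamma$. The
image of $f$ in $G(X)$ acts trivially on the coordinate $x$. So the image of
$\gamma$ carries the coordinate $\bar\gamma^{-1}x$ to the different coordinate
$x$, and is not central in $G(X)$. Thus $\varphi_h(\gamma)\neq1$.
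\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} B.~Baumslag and S.~J.~Pride, \emph{Groups with two more generators
than relators}, J. London Math. Soc. (2) \textbf{17} (1978), 425--426.

\bibitem{Ba} G.~Baumslag, \emph{Topics in Combinatorial Group Theory},
Birkh\"auser, 1993.

\bibitem{BMS} G.~Baumslag, J.~W.~Morgan and P.~B.~Shalen, \emph{Generalized
triangle groups}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987),
25--31.

\bibitem{BS} K.~Bou-Rabee and B.~Seward, \emph{Arbitrarily large residual
finiteness growth}, J. Reine Angew. Math. \textbf{710} (2016), 199--204.

\bibitem{Br} K.~S.~Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem{Bu} T.~C.~Burness, \emph{Simple groups, generation and probabilistic
methods}, arXiv:1710.10434.

\bibitem{BT} J.~O.~Button and A.~Thillaisundaram, \emph{Applications of
$p$-deficiency and $p$-largeness}, Internat. J. Algebra Comput. \textbf{21}
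(2011), 547--574.

\bibitem{Co} M.~D.~E.~Conder, \emph{Generators for alternating and symmetric
groups}, J. London Math. Soc. (2) \textbf{22} (1980), 75--86.

\bibitem{DPSS} J.~D.~Dixon, L.~Pyber, \'A.~Seress and A.~Shalev, \emph{Residual
properties of free groups and probabilistic methods}, J. Reine Angew. Math.
\textbf{556} (2003), 159--172.

\bibitem{Ev} B.~Everitt, \emph{Alternating quotients of Fuchsian groups},
J. Algebra \textbf{223} (2000), 457--476.

\bibitem{Ho} J.~Howie, \emph{Free subgroups in groups of small deficiency},
J. Group Theory \textbf{1} (1998), 95--112.

\bibitem{KL} P.~Kleidman and M.~W.~Liebeck, \emph{The Subgroup Structure of the
Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{La} M.~Lackenby, \emph{Detecting large groups}, J. Algebra
\textbf{324} (2010), 2636--2657.

\bibitem{LS99} M.~W.~Liebeck and A.~Shalev, \emph{Simple groups, permutation
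groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{LS01} M.~W.~Liebeck and A.~Shalev, \emph{Diameters of finite simple
groups: sharp bounds and applications}, Ann. of Math. (2) \textbf{154} (2001),
383--406.

\bibitem{LS03} M.~W.~Liebeck and A.~Shalev, \emph{Residual properties of free
products of finite groups}, J. Algebra \textbf{268} (2003), 286--289.

\bibitem{LS04} M.~W.~Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of
Riemann surfaces, subgroup growth, random quotients and random walks},
J. Algebra \textbf{276} (2004), 552--601.

\bibitem{LS05} M.~W.~Liebeck and A.~Shalev, \emph{Fuchsian groups, finite
simple groups and representation varieties}, Invent. Math. \textbf{159} (2005),
317--367.

\bibitem{LTW} A.~Lucchini, M.~C.~Tamburini and J.~S.~Wilson, \emph{Hurwitz
groups of large rank}, J. London Math. Soc. (2) \textbf{61} (2000), 81--92.

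\bibitem{Lu} W.~L\"uck, \emph{Approximating $L^2$-invariants by their
finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{Ne} B.~H.~Neumann, \emph{Some remarks on infinite groups}, J. London
Math. Soc. \textbf{12} (1937), 120--127.

\bibitem{Ri} K.~A.~Ribet, \emph{On $\ell$-adic representations attached to
modular forms}, Invent. Math. \textbf{28} (1975), 245--275.

\bibitem{TW} M.~C.~Tamburini and J.~S.~Wilson, \emph{A residual property of
certain free products}, Math. Z. \textbf{186} (1984), 525--530.

\end{thebibliography}

\end{document}
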